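\documentclass[12pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{propo}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Rlin}{R^\star_{\rm lin}}
\newcommand{\Rmiss}{R^\star_{\rm miss}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}

\title{The price of missing values in linear prediction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

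\begin{abstract}
When inputs are missing at training and test time, optimal linear prediction uses one regression per missing pattern. Naive imputation replaces these $2^d$ regressions by a single one and is biased, while fitting them separately takes exponentially many observations. We determine how many observations are really needed. Consider data of bounded kurtosis that are missing completely at random (MCAR), with an arbitrary law of the patterns. We give a polynomial-time estimator whose excess risk over the best pattern-by-pattern linear predictor is $d(1+\bar m)/n$ up to logarithms, where $\bar m$ is the mean number of missing entries in a row. The conditioning of the covariance enters only through the logarithms. We prove a matching lower bound for Gaussian data with independently missing entries. At a fixed missing rate, the minimax rate is therefore $d^2/n$. In the Gaussian random features model, our estimator reaches the Bayes risk in the regimes where naive imputation fails. Without the computational constraint, the rate $d^2/n$ also holds for Gaussian data that are missing at random or self-masked.
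\end{abstract}

\section{Introduction}

A predictor that works with missing inputs must give an answer for every set of observed variables, called a pattern. Even in a Gaussian linear model, the Bayes predictor has different coefficients for each of the $2^d$ patterns (Le Morvan et al., 2020a). Two simple strategies are available: impute by a constant and fit one regression, or fit one regression per pattern.

Ayme et al.\ (2023, 2024) explain when the first strategy succeeds. In a random features model with latent dimension $p$, the bias of zero imputation is negligible for $d\ll p$ and vanishes for $d\gg p$. In between it is of constant order, whatever the sample size, and they advise using other methods. The second strategy has no such bias, but needs exponentially many observations. This leaves two basic questions. How many observations does it take to predict as well as the best regression of each pattern? Can it be done in polynomial time? We answer both for MCAR data.

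\paragraph{Related work - prediction with missing values}
Le Morvan et al.\ (2020a) bound the excess risk of pattern-by-pattern least squares by $d2^d/n$. Ayme et al.\ (2022) improve this to $\sum_S\min\{\Pp(S),d/n\}$, up to logarithms, where the sum is over patterns. They show that this is optimal when patterns may follow unrelated models. For independently missing entries and a fixed missing rate, the bound is small only if $n$ is exponential in $d$.

Other works share parameters across patterns. For the NeuMiss network, Le Morvan et al.\ (2020b) observe experimentally that about $d^2$ observations suffice. Their approximation bound needs a depth inversely proportional to the smallest eigenvalue of the covariance. Hazan et al.\ (2015) treat low-rank inputs that are determined by their observed entries, with a sample size exponential in a conditioning parameter. Ma et al.\ (2025) obtain rates for neural networks when the patterns can be grouped into cells on which the Bayes predictor behaves similarly.

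\paragraph{Related work - estimation from incomplete data}
Risebrow and Berrett (2026) find minimax rates for the coefficients of the complete-data model, assuming eigenvalues bounded above and below. When entries are observed independently with a constant probability, their rate is of order $d/n$. Lounici (2014) and Abdalla (2024) estimate the covariance in absolute spectral norm. Plugging such an estimate into the pattern-wise regressions gives bounds that are polynomial in the condition number. Bhattacharyya et al.\ (2025) learn Gaussian laws from censored data, provided that small sets of coordinates are often observed together.

\paragraph{Related work - tools}
Estimating a complete-data covariance by repeated whitening, from coarse to fine scales, is an idea of Ostrovskii and Rudi (2019) and Kamath et al.\ (2019). We combine it with the matrix mean estimator of Minsker (2018), and with a greedy design in the spirit of Wynn (1970), analyzed by the determinant argument used in linear bandits (Abbasi-Yadkori et al., 2011). Our lower bound uses additive secret sharing, the tribes function of Ben-Or and Linial (1990), and the van Trees method (Gill and Levit, 1995).

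\paragraph{Contributions}
Let $\bar m$ be the mean number of missing entries in a row.
\begin{itemize}
\item For every MCAR mechanism and data of bounded kurtosis, a polynomial-time estimator competes with the best pattern-by-pattern linear predictor at the rate $d(1+\bar m)/n$, up to logarithms (Theorem~\ref{thm:upper}). No pattern or pair of variables has to be observed frequently.
\item This rate is minimax, already for Gaussian data and independently missing entries (Theorem~\ref{thm:lower}). The bounds match for all observation probabilities between $1/2$ and $1$, and for any fixed smaller one.
\item In the model of Ayme et al.\ (2024), the estimator reaches the Bayes risk for all $d$ and $p$ (Proposition~\ref{prop:rf}).
\item A second estimator, not computationally efficient, achieves $d^2/n$ up to logarithms without the kurtosis condition, and for Gaussian data beyond MCAR (Theorem~\ref{thm:any}).
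\end{itemize}

\textbf{Notations.} We write $[n]=\{1,\dots,n\}$, and $\lesssim$ for an inequality up to a universal constant. The symbol $\|\cdot\|$ is the Euclidean or operator norm, $\|\cdot\|_{\rm Fr}$ the Frobenius norm and $\|\cdot\|_*$ the nuclear norm. Symmetric matrices carry the Frobenius inner product. The adjoint and the pseudoinverse of a linear map $A$ are $A^*$ and $A^\dagger$. For a set $S$, $H_S$ is the principal submatrix of $H$ indexed by $S$, and $\R^S$ is the space of vectors supported on $S$.

\section{Each missing entry costs one more regression}\label{sec:main}

\subsection{Setting}

We predict $Y\in\R$ from $X\in\R^d$. Put $D=d+1$, $Z=(X,Y)\in\R^D$, $\Sigma=\E XX^\top$ and $\Gamma=\E ZZ^\top$.

\paragraph{Missing data}
The pattern $S\subseteq[D]$ is the random set of observed coordinates of $Z$. It always contains the index $D$ of the output, and $X_S$ denotes the observed inputs. We have $n$ i.i.d.\ rows $(Z_{i,S_i},S_i)$. The risk of a predictor is $R(f)=\E(Y-f(X_S,S))^2$, computed on an independent row.

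\begin{assumption}[MCAR]\label{ass:mcar}
The pattern $S$ is independent of $Z$. Its law is arbitrary and unknown, and $\bar m:=\E[D-|S|]$.
\end{assumption}

In the \emph{Bernoulli model}, the inputs are observed independently with probability $\rho$, so that $\bar m=(1-\rho)d$.

\begin{assumption}[Bounded kurtosis]\label{ass:kurt}
We have $\E Z_j^2\le1$ for all $j\in[D]$, and there is $\kappa\geq1$ such that $\E(u^\top Z)^4\le\kappa(u^\top\Gamma u)^2$ for all $u\in\R^D$.
\end{assumption}

The first condition is a normalization. The second holds with $\kappa=3$ for Gaussian vectors. It allows heavy tails and singular covariances, and it does not require a linear model. An intercept can be included as a constant input that is always observed.

\paragraph{Benchmarks}
We compare estimators with three risks.
\begin{itemize}
\item The Bayes risk $\Rmiss=\inf_fR(f)$, over all measurable $f$.
\item The risk of the best pattern-by-pattern linear predictor, with a ridge penalty $\lambda\ge0$:
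\[
\Rlin(\lambda)=\E\Big[\min_\theta\big\{\E[(Y-\theta^\top X_S)^2\mid S]+\lambda\|\theta\|^2\big\}\Big].
\]
\item The risk $R^\star_{\rm imp}$ of the best linear function of the zero-imputed input.
\end{itemize}
They satisfy $\Rmiss\le\Rlin(0)\le R^\star_{\rm imp}$. The first inequality is an equality for centered Gaussian MCAR data.

\subsection{Theoretical analysis}

\begin{theorem}\label{thm:upper}
Under Assumptions~\ref{ass:mcar} and~\ref{ass:kurt}, for every $\lambda\in(0,1]$, the estimator $\hat f$ of Section~\ref{sec:algo} satisfies
\[
\E R(\hat f)-\Rlin(\lambda)\lesssim\kappa\,\frac{d(1+\bar m)}{n}\,\log^5\frac{2Dn}{\lambda}.
\]
It uses only the data, $\kappa$ and $\lambda$. Training and prediction take a number of arithmetic operations, logarithms and symmetric eigendecompositions that is polynomial in $n$, $d$ and $\log(1/\lambda)$.
\end{theorem}

Since $\lambda$ appears only inside the logarithm, it can be taken tiny. If $\Sigma\succeq\mu I$, the optimal coefficients of every pattern satisfy $\|\theta\|^2\le1/\mu$. The choice $\lambda=\mu/n$ then gives
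\begin{equation}\label{eq:cond}
\E R(\hat f)-\Rlin(0)\lesssim\kappa\,\frac{d(1+\bar m)}{n}\,\log^5\frac{edn}{\mu}.
\end{equation}
For $\bar m\le1$, this is the complete-data rate $d/n$. In all cases it is at most $d^2/n$, up to logarithms. In this regime the test pattern has typically never been seen during training.

The factor $\bar m$ is necessary. Let $\mathcal P(\mu)$ be the set of centered Gaussian laws of $Z$ with $\E Z_j^2\le1$ for all $j$ and $\Sigma\succeq\mu I$.

\begin{theorem}\label{thm:lower}
There is a universal constant $c_0\in(0,1]$ such that, in the Bernoulli model with $\rho\in(0,1]$ and $d\ge2/\rho$, every estimator satisfies
\[
\sup_{\mathcal P(c_0d^{-2})}\big\{\E R(\hat f)-\Rmiss\big\}\gtrsim\rho^2\min\Big\{1,\frac{d(1+\bar m)}{n\log d}\Big\}.
\]
\end{theorem}

Together with \eqref{eq:cond}, this identifies the minimax rate.

\begin{corollary}
In the Bernoulli model with $\rho\in[1/2,1]$, $d\ge4$ and $0<\mu\le c_0d^{-2}$,
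\[
\min\Big\{1,\frac{d+(1-\rho)d^2}{n\log d}\Big\}\lesssim\inf_{\hat f}\sup_{\mathcal P(\mu)}\big\{\E R(\hat f)-\Rmiss\big\}\lesssim\frac{d+(1-\rho)d^2}{n}\log^5\frac{edn}{\mu}.
\]
\end{corollary}

In the hard instances, about $\bar m/\log d$ groups of variables each carry information on $Y$, but only when the whole group is observed. A typical row has about one complete group, and using a group requires its own regression in dimension $d/2$. These instances are polynomially ill-conditioned. This is why the factor $\bar m$ does not show up in analyses with bounded eigenvalues.

\subsection{Learning all patterns at once}\label{sec:algo}

The regression of pattern $S$ is a function of $\Gamma_S$, and it suffices to estimate $\Gamma_S+\lambda I$ in relative error. We do not estimate $\Gamma$ itself, which may not be identifiable. Instead, we learn a rule that computes a matrix $K_S$ for any pattern $S$. Each round whitens the data with the current rule and halves the regularization. Set
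\[
T=\lceil\log_2(D/\lambda)\rceil,\quad\lambda_k=\max(\lambda,2^{-k}D),\quad N=\lfloor n/(3T)\rfloor,\quad M=2D^2,\quad\ell=\log(2Dn/\lambda).
\]
If $N=0$, we predict $0$. Otherwise we form $T$ disjoint blocks, each with one \emph{reference} row, $N$ \emph{pilot} rows and $N$ \emph{design} rows. We start from $K^{(0)}_S=2DI$.

Round $k\in[T]$ uses block $k$. In this round, write $K_S=K_S^{(k-1)}$. For a symmetric $D\times D$ matrix $H$ and $u\in\R^S$, define
\[
\cN_S(H)=K_S^{-1/2}H_SK_S^{-1/2},\qquad J_{S,u}(H)=\cN_S(H)u .
\]

\paragraph{Step 1: directions that are almost always observed.}
Let $S_0$ be the pattern of the reference row. For each pilot row $i$, let $P_i$ be the orthogonal projector of $\R^{S_0}$ onto $K_{S_0}^{1/2}\R^{S_0\cap S_i}$. Consider the eigenspaces of $\frac1N\sum_i(I-P_i)$ with eigenvalue at most $1/16$. Let the $r$ columns of $U$ be an orthonormal basis of their sum. Put
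\[
x_i=U^\top P_iK_{S_0}^{-1/2}Z_{i,S_0},\qquad \cM(H)=\frac1N\sum_iU^\top P_i\,\cN_{S_0}(H)\,P_iU,\qquad\cH=\ker\cM .
\]
The vector $x_i$ involves only observed entries, because the columns of $K_{S_0}^{-1/2}P_i$ lie in $\R^{S_0\cap S_i}$. The average of the $x_ix_i^\top$ estimates $\cM(\Gamma)$. This determines $\Gamma$ up to the space $\cH$, whose dimension is of order $\bar md$.

\paragraph{Step 2: the remaining directions.}
Each design row measures one column of its whitened covariance, namely the most uncertain one. Let $\Pi$ be the orthogonal projector onto $\cH$, and let $\cB_0=M^{-2}\Id$ act on symmetric matrices. Given $\cB_i$, define
\[
\cC_i=(\Pi\cB_i\Pi)^\dagger,\qquad b_i(S)=\max_{\|u\|=1}\Tr\big(J_{S,u}\,\cC_i\,J_{S,u}^*\big).
\]
The trace is a quadratic form in $u$, so this is a top eigenvector problem. For the design rows $i=1,\dots,N$, let $u_i$ attain $b_{i-1}(S_i)$, with ties broken by a fixed rule. Set
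\[
J_i=J_{S_i,u_i},\qquad\cB_i=\cB_{i-1}+J_i^*J_i,\qquad w_i=K_{S_i}^{-1/2}Z_{i,S_i},\qquad y_i=w_iw_i^\top u_i .
\]
We write $\cB,\cC,b$ for $\cB_N,\cC_N,b_N$.

\paragraph{Step 3: update.}
Define
\[
\xi_i=\tfrac1N(\Id-\cC\cB)\cM^\dagger(x_ix_i^\top)\ \text{ for pilot rows},\qquad\xi_i=\cC J_i^*y_i\ \text{ for design rows}.
\]
The sum of the $\xi_i$ is the ridge fit of the $y_i$, constrained to agree with Step~1. We replace it by a robust sum tailored to each pattern. Let $\psi(t)=\mathrm{sign}(t)\log(1+|t|+t^2/2)$ act on eigenvalues, and put
\begin{gather*}
\sigma_S^2=65\kappa\Big(b(S)+\frac DN\Big),\qquad\alpha_S=\frac{\sqrt{6\ell}}{\sigma_S},\qquad\epsilon_S^{(k)}=\sqrt{18\ell}\,\sigma_S,\\
\hat H_S=\frac1{\alpha_S}\sum_i\psi\big(\alpha_S\,\cN_S(\xi_i)\big),
\end{gather*}
where the sum is over pilot and design rows. If $\epsilon_S^{(k)}\le1/8$ and $\hat H_S+\epsilon_S^{(k)}I\succeq0$, set
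\begin{equation}\label{eq:update}
K_S^{(k)}=K_S^{1/2}\big(\hat H_S+\epsilon_S^{(k)}I\big)K_S^{1/2}+\lambda_kI .
\end{equation}
Otherwise set $K_S^{(k)}=K_S$. In both cases $K_S^{(k)}\succeq\lambda I$.

\paragraph{Prediction.}
Call $S$ \emph{certified at stage $k$} if $\epsilon_S^{(j)}\le1/8$ for all $j\in[k]$. For a test pattern $S$, let $\hat v=(-\hat\theta,1)$ minimize $v^\top K_S^{(T)}v$ subject to $v_D=1$. We predict $\hat\theta^\top X_S$ if the following three conditions hold, and $0$ otherwise:
\begin{itemize}
\item for every $k$, the reference pattern of round $k$ is certified at stage $k-1$;
\item $S$ is certified at stage $T$;
\item $\hat v^\top K_S^{(T)}\hat v\le4$.
\end{itemize}
We store only $\cC$ and the $\xi_i$ of each round. The matrix $K_S^{(k)}$ is computed on demand by $k$ updates, and it is needed only for training and test patterns. All operators act on spaces of dimension at most $D^2$. This gives the running time stated in Theorem~\ref{thm:upper}.

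\section{Application to random features}\label{sec:rf}

In the Gaussian model of Ayme et al.\ (2024), $X_j=W_j^\top L$ and $Y=L^\top\beta^\star+\varepsilon$. The latent vector $L$ is standard normal in $\R^p$, the weights $W_j$ are i.i.d.\ uniform on the unit sphere, and $\varepsilon$ is an independent centered Gaussian noise of variance $\sigma^2$. Risks are conditional on the weights. The covariance is singular for $d>p$, so \eqref{eq:cond} does not apply, but Theorem~\ref{thm:upper} does.

\begin{propo}\label{prop:rf}
In this model, assume $\sigma^2+\|\beta^\star\|^2\le1$ and Assumption~\ref{ass:mcar}, with patterns independent of the weights. For all $d$ and $p$, the estimator with $\kappa=3$ and $\lambda=p^{-3}n^{-2}$ satisfies
\[
\E\big[R(\hat f)-\Rmiss\big]\lesssim\frac{d(1+\bar m)}{n}\log^5(edpn),
\]
where the expectation includes the weights.
\end{propo}

Take for instance the Bernoulli model with $\rho=1/2$ and $d=4p$. By Proposition~2.2 and Theorem~2.3 of Ayme et al.\ (2024), $\E\Rmiss-\sigma^2$ is exponentially small in $p$, whereas $\E R^\star_{\rm imp}-\sigma^2\ge\|\beta^\star\|^2/5$. Our estimator closes this gap once $n$ exceeds $p^2$ by logarithmic factors.

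\section{Beyond the MCAR assumption}\label{sec:beyond}

We now drop both assumptions, and also the computational constraint. Let $\mathcal F$ be the class of predictors
\[
f(x_S,S)=a+\gamma^\top(A+\Delta_S)^{-1}(\check x-\nu),\qquad\Delta_S=\mathrm{diag}(t_j\ind_{j\notin S}),
\]
where $\check x_j=x_j$ for $j\in S$ and $\check x_j=c_j$ otherwise. The parameters are $a\in\R$, $\gamma,\nu,c\in\R^d$, $t\in\R_+^d$ and a positive definite $d\times d$ matrix $A$. Such a predictor treats the imputed constant $c_j$ as a measurement of $X_j$ with noise variance $t_j$. The case $t=0$ is constant imputation, and $t\to\infty$ gives the pattern-by-pattern regressions of a common covariance.

\begin{theorem}\label{thm:any}
For every $B>0$, there is an estimator $\tilde f$ such that, for every joint law of $(X,Y,S)$ with $\E Y^2<\infty$,
\[
\E R(\tilde f)-\inf_{f\in\mathcal F}R(f)\lesssim B^2\,\frac{d^2\log(edn)}{n}+\E\big[Y^2\ind_{|Y|>B}\big].
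\]
\end{theorem}

The proof applies standard sign counting and aggregation to this class. The point is that $\mathcal F$ has only $O(d^2)$ parameters and yet approximates the relevant optimal predictors. We consider two mechanisms, as in Le Morvan et al.\ (2020b). Data are \emph{missing at random} (MAR) if, for each pattern $s$, $\Pp(S=s\mid X,Y)$ depends only on $X_s$. They are \emph{self-masked} if, given $(X,Y)$, the inputs are missing independently with probabilities $q_j\exp(-(X_j-c_j)^2/(2t_j))$, for unknown $q_j\in(0,1)$, $c_j\in\R$ and $t_j>0$.

\begin{corollary}\label{cor:any}
\begin{enumerate}
\item[(i)] If the data are MCAR, $|Y|\le1$ and $\E\|X\|^2<\infty$, then $B=1$ gives
\[
\E R(\tilde f)-\Rlin(0)\lesssim d^2\log(edn)/n .
\]
\item[(ii)] Suppose that $Z$ is centered Gaussian with $\E Y^2\le1$ and $\Sigma\succ0$, and that the data are MAR or self-masked. Then $B^2=4\log(en)$ gives
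\[
\E R(\tilde f)-\Rmiss\lesssim d^2\log^2(edn)/n .
\]
\end{enumerate}
\end{corollary}

Neither bound depends on the covariance or on the mechanism. MCAR is a special case of MAR, so Theorem~\ref{thm:lower} shows that the MAR rate in (ii) is minimax up to logarithms. The exponential lower bounds for general pattern mixture models therefore do not carry over to these mechanisms.

\section{Conclusion}

Under MCAR, missing values multiply the minimax excess risk of linear prediction by one plus the mean number of missing entries per row, up to logarithms. This rate is attained in polynomial time. The bias of naive imputation can thus always be removed with about $d(1+\bar m)$ observations, and in the worst case no method reaches the Bayes risk with substantially fewer.

Some questions remain. We have not optimized the logarithmic factors, and our bounds do not determine the dependence on $\rho$ as $\rho\to0$. We also give no efficient estimator for the settings of Corollary~\ref{cor:any}.

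\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Y.~Abbasi-Yadkori, D.~P\'al and C.~Szepesv\'ari (2011). Improved algorithms for linear stochastic bandits. \emph{NeurIPS}.

P.~Abdalla (2024). Covariance estimation under missing observations and $L_4$--$L_2$ moment equivalence. \emph{Electron. J. Stat.} 18.

J.-Y.~Audibert (2009). Fast learning rates in statistical inference through aggregation. \emph{Ann. Statist.} 37.

A.~Ayme, C.~Boyer, A.~Dieuleveut and E.~Scornet (2022). Minimax rate of consistency for linear models with missing values. arXiv:2202.01463.

A.~Ayme, C.~Boyer, A.~Dieuleveut and E.~Scornet (2023). Naive imputation implicitly regularizes high-dimensional linear models. arXiv:2301.13585.

A.~Ayme, C.~Boyer, A.~Dieuleveut and E.~Scornet (2024). Random features models: a way to study the success of naive imputation. arXiv:2402.03839.

M.~Ben-Or and N.~Linial (1990). Collective coin flipping. In \emph{Randomness and Computation}.

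A.~Bhattacharyya, C.~Daskalakis, T.~Gouleakis and Y.~Wang (2025). Learning high-dimensional Gaussians from censored data. arXiv:2504.19446.

N.~Cesa-Bianchi and G.~Lugosi (2006). \emph{Prediction, Learning, and Games}. Cambridge University Press.

R.~Gill and B.~Levit (1995). Applications of the van Trees inequality: a Bayesian Cram\'er--Rao bound. \emph{Bernoulli} 1.

P.~Goldberg and M.~Jerrum (1995). Bounding the Vapnik--Chervonenkis dimension of concept classes parameterized by real numbers. \emph{Mach. Learn.} 18.

E.~Hazan, R.~Livni and Y.~Mansour (2015). Classification with low rank and missing data. arXiv:1501.03273.

G.~Kamath, J.~Li, V.~Singhal and J.~Ullman (2019). Privately learning high-dimensional distributions. \emph{COLT}.

M.~Le Morvan, N.~Prost, J.~Josse, E.~Scornet and G.~Varoquaux (2020a). Linear predictor on linearly-generated data with missing values: non consistency and solutions. arXiv:2002.00658.

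M.~Le Morvan, J.~Josse, T.~Moreau, E.~Scornet and G.~Varoquaux (2020b). NeuMiss networks: differentiable programming for supervised learning with missing values. arXiv:2007.01627.

K.~Lounici (2014). High-dimensional covariance matrix estimation with missing observations. \emph{Bernoulli} 20.

T.~Ma, T.~Wang and R.~Samworth (2025). Deep learning with missing data. arXiv:2504.15388.

S.~Minsker (2018). Sub-Gaussian estimators of the mean of a random matrix with heavy-tailed entries. \emph{Ann. Statist.} 46.

D.~Ostrovskii and A.~Rudi (2019). Affine invariant covariance estimation for heavy-tailed distributions. arXiv:1902.03086.

B.~Risebrow and T.~Berrett (2026). Semi-supervised linear regression with missing covariates. arXiv:2602.13729.

H.~Warren (1968). Lower bounds for approximation by nonlinear manifolds. \emph{Trans. Amer. Math. Soc.} 133.

H.~Wynn (1970). The sequential generation of $D$-optimum experimental designs. \emph{Ann. Math. Statist.} 41.
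\par}

\appendix

\section{Preliminary results}

\begin{lemma}[Minsker, 2018, Theorem 3.1]\label{lem:minsker}
Let $A_i$ be independent random symmetric matrices of size at most $D$, with $\|\sum_i\E A_i^2\|\le\sigma^2$. For all $\alpha,t>0$,
\[
\Pp\Big(\Big\|\sum_i\big(\alpha^{-1}\psi(\alpha A_i)-\E A_i\big)\Big\|\ge t\Big)\le2D\exp(-\alpha t+\alpha^2\sigma^2/2).
\]
\end{lemma}

\begin{lemma}[Warren, 1968; Goldberg and Jerrum, 1995]\label{lem:warren}
A family of $k$ real polynomials of degree at most $e_0\ge1$ in $q$ variables takes at most $(8e\,e_0k)^q$ sign vectors in $\{-,0,+\}^k$.
\end{lemma}

\begin{lemma}\label{lem:perturb}
Let $0\prec G\preceq K\preceq(1+\epsilon)G$. Let $\hat v$ and $v$ minimize the quadratic forms of $K$ and $G$, respectively, among vectors whose last coordinate is $1$. Then $\hat v^\top G\hat v\le(1+\epsilon^2)\,v^\top Gv$.
\end{lemma}

\begin{proof}
Put $\delta=\hat v-v$. Optimality gives $\delta^\top Gv=\delta^\top K\hat v=0$. Hence
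\[
\delta^\top G\delta\le\delta^\top K\delta=-\delta^\top(K-G)v\le\epsilon\,(\delta^\top G\delta)^{1/2}(v^\top Gv)^{1/2}.
\]
We conclude with $\hat v^\top G\hat v=v^\top Gv+\delta^\top G\delta$.
\end{proof}

\section{Proof of Theorem~\ref{thm:upper}}

If $N=0$, then $n<3T\lesssim\ell$ and the claim follows from $R(0)\le1$. We assume $N\ge1$, so that $N\ge n/(6T)$. Put $G^{(k)}=\Gamma+\lambda_kI$.

\subsection{Analysis of one round}

Fix a round $k$ and write $G=G^{(k-1)}$ and $\epsilon_S=\epsilon_S^{(k)}$. Note that $\|\Gamma\|_{\rm Fr}\le\Tr\,G\le M$. For a symmetric matrix $B$, put
\[
\|B\|_{*,G}=\|G^{1/2}BG^{1/2}\|_*\le\Tr(G)\|B\|\le M\|B\|_{\rm Fr}.
\]
Call a pattern $S$ \emph{valid} if $K_S\succeq G_S$. For a valid $S$, a vector $a$ and a unit vector $u$,
\begin{equation}\label{eq:valid}
\E\big(a^\top K_S^{-1/2}Z_S\big)^4\le\kappa\|a\|^4,\qquad\|J_{S,u}^*a\|_{*,G}\le\|a\| .
\end{equation}
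The first inequality follows from Assumption~\ref{ass:kurt}. For the second, $J_{S,u}^*a$ is the symmetric part of $(K_S^{-1/2}a)(K_S^{-1/2}u)^\top$, padded with zeros.

\begin{lemma}\label{lem:pilot}
The map $\cM$ is onto the symmetric $r\times r$ matrices, and $\E\dim\cH\le17\bar mD$. If $K_{S_0}\preceq2G_{S_0}$, then $\cM$ has a linear right inverse $\cL$ such that $\|\cL^*B\|_*\le4\|B\|_{*,G}$ for all symmetric $B$.
\end{lemma}

\begin{proof}
Let $V_i=U^\top P_iU$ and $\cT(A)=\frac1N\sum_iV_iAV_i$. We have $0\preceq V_i\preceq I$ and $\frac1N\sum_i(I-V_i)\preceq I/16$. Write
\[
A-\cT(A)=\frac1N\sum_i(I-V_i)A+\frac1N\sum_iV_iA(I-V_i).
\]
The first term has norm at most $\|A\|/16$. By Cauchy--Schwarz and $(I-V_i)^2\preceq I-V_i$, the second has norm at most $\|A\|/4$. So $\cT$ is invertible and $\|\cT^{-1}A\|\le2\|A\|$. Since $\cT$ is self-adjoint, duality gives $\|\cT^{-1}A\|_*\le2\|A\|_*$.

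Let $G_{\cdot S_0}$ be the matrix of the columns of $G$ indexed by $S_0$, and let $\Xi=G_{\cdot S_0}G_{S_0}^{-1}K_{S_0}^{1/2}U$. The rows of $\Xi$ indexed by $S_0$ form $K_{S_0}^{1/2}U$. Hence $\cM(\Xi A\Xi^\top)=\cT(A)$, and $\cL(A)=\Xi\,\cT^{-1}(A)\,\Xi^\top$ is a right inverse of $\cM$. If $K_{S_0}\preceq2G_{S_0}$, then
\[
\Xi^\top G^{-1}\Xi=U^\top K_{S_0}^{1/2}G_{S_0}^{-1}K_{S_0}^{1/2}U\preceq2I .
\]
It follows that $\|\cL^*B\|_*=\|\cT^{-1}(\Xi^\top B\Xi)\|_*\le2\|\Xi^\top B\Xi\|_*\le4\|B\|_{*,G}$.

Since $\cM$ is onto, $\dim\cH=\frac12\big(D(D+1)-r(r+1)\big)\le D(D-r)$. The matrix $\frac1N\sum_i(I-P_i)$ has $|S_0|-r$ eigenvalues above $1/16$, and $\Tr(I-P_i)\le D-|S_i|$. Therefore
\[
D-r\le D-|S_0|+\frac{16}N\sum_i(D-|S_i|),
\]
and the right-hand side has mean $17\bar m$.
\end{proof}

\begin{lemma}\label{lem:conc}
Condition on all patterns and on the blocks before $k$, and fix a pattern $S$. Suppose that $S$, $S_0$ and the design patterns are valid, and that $K_{S_0}\preceq2G_{S_0}$. Then, with probability at least $1-2De^{-3\ell}$,
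\begin{equation}\label{eq:conc}
\|\hat H_S-\cN_S(\Gamma)\|\le\epsilon_S .
\end{equation}
\end{lemma}

\begin{proof}
Under this conditioning, all the operators of the round are deterministic. By MCAR, the $Z_i$ of block $k$ are independent copies of $Z$, so the $\xi_i$ are independent. We use that $\Id-\cC\cB$ vanishes on $\cH$, that $\cC\cB\cC=\cC$, and that $0\preceq\cC\preceq M^2\Id$.

\textbf{(First step) Bias.} We have $\frac1N\sum_i\E x_ix_i^\top=\cM(\Gamma)$ and $\Gamma-\cM^\dagger\cM\Gamma\in\cH$. So the pilot rows contribute $(\Id-\cC\cB)\Gamma$ to $\sum_i\E\xi_i$. Since $\E y_i=J_i\Gamma$, the design rows contribute $\cC(\cB-M^{-2}\Id)\Gamma$. Thus $\sum_i\E\xi_i=\Gamma-M^{-2}\cC\Gamma$. For a unit vector $u$,
\[
M^{-2}\|J_{S,u}\cC\Gamma\|\le M^{-2}\sqrt{b(S)}\,\|\cC^{1/2}\Gamma\|_{\rm Fr}\le\sqrt{b(S)}\le\sigma_S .
\]
Hence $\|\sum_i\E\,\cN_S(\xi_i)-\cN_S(\Gamma)\|\le\sigma_S$.

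\textbf{(Second step) Design rows.} Fix unit vectors $a,u\in\R^S$. Put $\varphi=J_{S,u}^*a$ and $h=\cC\varphi$, so that $\langle h,\cB h\rangle=\langle\varphi,\cC\varphi\rangle$. For a design row, $\langle\varphi,\xi_i\rangle=(w_i^\top J_ih)(w_i^\top u_i)$. By \eqref{eq:valid} and Cauchy--Schwarz,
\[
\sum_{\rm design}\E\langle\varphi,\xi_i\rangle^2\le\kappa\sum_i\|J_ih\|^2\le\kappa\langle\varphi,\cC\varphi\rangle .
\]

\textbf{(Third step) Pilot rows.} The maps $\cM^\dagger$ and $\cL$ are both right inverses of $\cM$, so their difference takes values in $\cH$. We may therefore replace $\cM^\dagger$ by $\cL$ in the definition of $\xi_i$, although $\cL$ depends on the unknown $\Gamma$. This gives
\[
\langle\varphi,\xi_i\rangle=\tfrac1N\,x_i^\top\cL^*(\varphi-\cB h)\,x_i .
\]
By \eqref{eq:valid}, $\E(c^\top x_i)^4\le\kappa\|c\|^4$ for all $c$. A spectral decomposition and Minkowski's inequality then give $\E(x_i^\top Ax_i)^2\le\kappa\|A\|_*^2$ for symmetric $A$. Moreover, \eqref{eq:valid} yields $\|\varphi\|_{*,G}\le1$ and
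\[
\|\cB h\|_{*,G}\le M^{-1}\|h\|_{\rm Fr}+\sum_{i=1}^N\|J_ih\|\le\sqrt{N+1}\,\langle h,\cB h\rangle^{1/2}.
\]
With Lemma~\ref{lem:pilot}, we obtain
\[
\sum_{\rm pilot}\E\langle\varphi,\xi_i\rangle^2\le\frac{16\kappa}N\|\varphi-\cB h\|_{*,G}^2\le\frac{32\kappa}N+64\kappa\langle\varphi,\cC\varphi\rangle .
\]

\textbf{(Fourth step) Conclusion.} Note that $\langle\varphi,\xi_i\rangle=a^\top\cN_S(\xi_i)u$. Summing the last two bounds over $a$ in an orthonormal basis gives
\[
u^\top\sum_i\E\big[\cN_S(\xi_i)^2\big]u\le\frac{32\kappa D}N+65\kappa\,\Tr(J_{S,u}\cC J_{S,u}^*)\le\sigma_S^2 .
\]
Apply Lemma~\ref{lem:minsker} with $\alpha=\alpha_S$ and $t=\sqrt{6\ell}\,\sigma_S$. The exponent equals $-3\ell$. Adding the bias, the error is at most $(\sqrt{6\ell}+1)\sigma_S\le\epsilon_S$.
\end{proof}

\begin{lemma}\label{lem:lev}
Let $S$ be drawn from the pattern law, independently of blocks $1,\dots,k$. For a universal constant $C$,
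\[
\E\min(1,\epsilon_S^2)\le\eta:=C\kappa\ell^3d(1+\bar m)/n .
\]
\end{lemma}

\begin{proof}
Condition on the earlier blocks, the reference pattern and the pilot patterns. This fixes the rule $K$ and the space $\cH$. Let $F_i$ be the restriction of $\Pi\cB_i\Pi$ to $\cH$. By the choice of $u_i$,
\[
\frac{\det F_i}{\det F_{i-1}}=\det\big(I+J_i\cC_{i-1}J_i^*\big)\ge1+b_{i-1}(S_i).
\]
Since $K_{S_i}\succeq\lambda I$, we have $\|J_i\|\le1/\lambda$. Using $\min(1,t)\le2\log(1+t)$, we get
\[
\sum_{i=1}^N\min\big(1,b_{i-1}(S_i)\big)\le2\dim\cH\,\log(1+NM^2/\lambda^2)\le8\ell\dim\cH .
\]
The sequence $\cC_i$ is nonincreasing, so $b(S)\le b_{i-1}(S)$. Also, $b_{i-1}(S)$ and $b_{i-1}(S_i)$ have the same law. Averaging over $i$ and using Lemma~\ref{lem:pilot} gives $\E\min(1,b(S))\le136\,\ell\bar mD/N$. The claim follows from the definition of $\epsilon_S$ and from $N\gtrsim n/\ell$.
\end{proof}

\subsection{Combining the rounds}

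Let $\mathcal I$ be the list of the $n$ training patterns and the test pattern. Let $\mathcal A_k$ be the event that, for every $j\in[k]$, the reference pattern of round $j$ is certified at stage $j-1$. Let $\mathcal E_k\subseteq\mathcal A_k$ be the event that, in addition, \eqref{eq:conc} holds in rounds $1,\dots,k$ for every pattern of $\mathcal I$.

\textbf{(First step) Invariant.} On $\mathcal E_k$, every $S\in\mathcal I$ satisfies
\begin{equation}\label{eq:inv}
G_S^{(k)}\preceq K_S^{(k)},\qquad\text{and}\qquad K_S^{(k)}\preceq2G_S^{(k)}\ \text{ if $S$ is certified at stage $k$}.
\end{equation}
This is true for $k=0$, since $0\preceq\Gamma\preceq DI$. Assume it for $k-1$. If $\epsilon_S^{(k)}>1/8$, then $S$ is not certified, and $K_S^{(k)}=K_S^{(k-1)}\succeq G_S^{(k-1)}\succeq G_S^{(k)}$. Otherwise \eqref{eq:conc} gives $\hat H_S+\epsilon_S^{(k)}I\succeq\cN_S(\Gamma)\succeq0$. So the update \eqref{eq:update} is performed, and
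\[
G_S^{(k)}\preceq K_S^{(k)}\preceq G_S^{(k)}+2\epsilon_S^{(k)}K_S^{(k-1)} .
\]
If $S$ is certified at stage $k$, then $K_S^{(k-1)}\preceq2G_S^{(k-1)}\preceq4G_S^{(k)}$. Hence
\begin{equation}\label{eq:sharp}
K_S^{(k)}\preceq\big(1+8\epsilon_S^{(k)}\big)G_S^{(k)}\preceq2G_S^{(k)},
\end{equation}
which completes the induction.

\textbf{(Second step) Probabilities.} The event $\mathcal E_{k-1}\cap\mathcal A_k$ is determined by the patterns and the blocks before $k$. On this event, \eqref{eq:inv} supplies the hypotheses of Lemma~\ref{lem:conc} for every pattern of $\mathcal I$. A union bound gives
\[
\Pp(\mathcal A_T\setminus\mathcal E_T)\le2DT(n+1)e^{-3\ell}.
\]
From now on, $S$ is the test pattern. It is independent of all blocks, and the reference pattern of round $k$ is independent of the blocks before $k$. By Lemma~\ref{lem:lev} and Markov's inequality, the probability that $\mathcal A_T$ fails or that $S$ is not certified at stage $T$ is at most $64T(T+1)\eta$.

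\textbf{(Third step) Risk.} Given the training data and $S$, the risk is $v^\top\Gamma_Sv$, where $v=\hat v$ or $v=(0,1)$. Since $\lambda_T=\lambda$, the quantity
\[
r_S=\min_{v_D=1}v^\top G_S^{(T)}v-\lambda\in[0,1]
\]
has mean $\Rlin(\lambda)$. There are three cases.
\begin{itemize}
\item If $\mathcal A_T$ fails or $S$ is not certified, we predict $0$ and the risk is at most $1$.
\item If $\mathcal E_T$ holds and $S$ is certified, then $\hat v^\top K_S^{(T)}\hat v\le2(1+\lambda)\le4$, so $\hat v$ is used. By \eqref{eq:inv}, \eqref{eq:sharp} and Lemma~\ref{lem:perturb}, the risk is at most
\[
\hat v^\top G_S^{(T)}\hat v-\lambda\le r_S+128\min\big(1,(\epsilon_S^{(T)})^2\big).
\]
\item On $\mathcal A_T\setminus\mathcal E_T$, the vector $\hat v$ is used only if $\lambda\|\hat v\|^2\le4$. So the risk is at most $4D/\lambda$.
\end{itemize}
Altogether,
\[
\E R(\hat f)-\Rlin(\lambda)\le64T(T+1)\eta+128\eta+8D^2T(n+1)\lambda^{-1}e^{-3\ell}.
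\]
Since $T\le n$, the last term is at most $2/n$. The theorem follows from $T\lesssim\ell$. \qed

\section{Proof of Theorem~\ref{thm:lower}}

\textbf{(First step) Construction.} Let $k\ge1$ be the largest integer with $k\rho^{-k}\le d/2$. Put
\[
\omega=\rho^k,\qquad g=\lfloor1/\omega\rfloor,\qquad q=\lfloor d/2\rfloor,\qquad\delta=\frac1{4k\sqrt g}.
\]
Then $g\omega\in[1/2,1]$ and $q+gk\le d$. Maximality gives $1/\omega\ge\rho d/(4k)$, and $k(1-\rho)\le k\log(1/\rho)\le\log d$. Together with $1/\omega\geq1$, this yields
\begin{equation}\label{eq:omega}
\frac1\omega\ge\frac{\rho(1+\bar m)}{8\log d}.
\end{equation}
The parameter is $h=(h_1,\dots,h_g)$, with $h_j\in[-q^{-1/2},q^{-1/2}]^q$, so that $\|h_j\|\le1$. Let $V\in\R^q$, $Y\in\R$, $\zeta_j\in\R$ and $e_j\in\R^k$ be independent standard normal, and let $\bar e_j$ be the mean of the entries of $e_j$. Define
\[
a_j=Y+h_j^\top V+\zeta_j,\qquad X_{j,l}=\delta a_j+e_{j,l}-\bar e_j\qquad(j\in[g],\ l\in[k]).
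\]
The input consists of $V$, the $g$ groups $(X_{j,l})_{l\in[k]}$, and independent standard normal variables that fill the remaining coordinates.

All variances are at most $1$, since $3\delta^2\le1/k$. The mean of group $j$ is $\delta a_j$. So $V$, $Y$, the $\zeta_j$, the centered groups and the filling variables are obtained from $Z$ by a linear map of norm $\lesssim1/\delta+\sqrt g\lesssim d$. Written in an orthonormal basis for each centered group, they form a standard normal vector of dimension $D$. Hence $\Gamma\succeq c_0d^{-2}I$.

\textbf{(Second step) What a row reveals.} Suppose that $k_j\ge1$ entries of group $j$ are observed. Their mean, divided by $\delta$, is a variable $\tilde a_j$ equal to $a_j$ plus an independent Gaussian noise of variance
\[
s_j^2=\delta^{-2}(1/k_j-1/k).
\]
Thus $s_j=0$ if the group is complete, and $s_j^2\ge16g$ otherwise. The deviations of the observed entries from their mean are independent of $(V,Y,(\tilde a_j)_j)$, and their law does not depend on $h$. If $k_j=0$, we set $s_j=\infty$ and omit the group from the sums below.

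Let $O$ index the observed entries of $V$, and put $B_j=\tilde a_j-h_{j,O}^\top V_O$. The Bayes prediction is $f_h=\sum_jc_jB_j$, where $c$ is the vector of regression coefficients of $Y$ on $(B_j)_j$ for the given pattern. These coefficients are smooth in $h$ and do not depend on the entries $h_{j,l}$ with $l\in O$.

Let $E_j$ be the event that $j$ is the only complete group, and let $E=\bigcup_jE_j$. Then
\[
\Pp(E)=g\omega(1-\omega)^{g-1}\ge1/(2e).
\]
On $E_j$, the residual variance is at least $\sum_{j'}c_{j'}^2s_{j'}^2$ and at most $1$. So $\sum_{j'\ne j}|c_{j'}|\le1/4$. Given the pattern, we also have $\E YB_j=1$, $\E B_j^2\le3$, and $|\E B_jB_{j'}|\le2$ for $j'\ne j$. The normal equation for $B_j$ then gives
\begin{equation}\label{eq:cj}
c_j\ge1/6\quad\text{on }E_j .
\end{equation}

\textbf{(Third step) The van Trees argument.} Draw the entries of $h$ independently, with density $\sqrt q\cos^2(\pi\sqrt q\,t/2)$ on $[-q^{-1/2},q^{-1/2}]$. Each entry has Fisher information $\pi^2q$. Let $\phi$ be the joint prior density.

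Index the test row by $0$. From now on, $O$, $E_j$ and $f_h$ refer to this row. Let $\mathcal D$ consist of the pattern, $V_i$, $Y_i$, the $\tilde a_{ij}$, the deviations and the filling variables of all rows $0\le i\le n$, together with any randomness used by the estimator. The test prediction $\hat f$ is a function of $\mathcal D$. The likelihood $p_h(\mathcal D)$ depends on $h$ only through the conditional densities of the $\tilde a_{ij}$. These variables are independent given the rest, and Gaussian with mean $Y_i+h_j^\top V_i$ and variance $1+s_{ij}^2$.

Define a direction $w=(w_1,\dots,w_g)$ in parameter space by $w_j=\ind_{E_j}V_{0,O}$, padded with zeros. It is a function of $\mathcal D$, it is independent of $h$, and $\E\|w\|^2=\Pp(E)\rho q$. The derivative of $\log(\phi\,p_h)$ in this direction is
\[
\Lambda=\partial_w\log\phi(h)+\sum_{j=1}^g\sum_{i=0}^n\frac{\tilde a_{ij}-Y_i-h_j^\top V_i}{1+s_{ij}^2}\,V_i^\top w_j .
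\]
We may assume that $\E(\hat f-f_h)^2<\infty$. Since $\phi$ vanishes on the boundary of the cube, integration by parts in $h$ for fixed $\mathcal D$, followed by \eqref{eq:cj}, gives
\[
\big|\E[(\hat f-f_h)\Lambda]\big|=\big|\E\,\partial_wf_h\big|=\E\sum_jc_j\|w_j\|^2\ge\tfrac16\E\|w\|^2 .
\]
The terms of $\Lambda$ are orthogonal. For $i\ge1$, we have $\E(1+s_{ij}^2)^{-1}\le\omega+1/(16g)\le2\omega$. For $i=0$, we use $\E\|V_{0,O}\|^4\le3\rho q^2$. Therefore
\[
\E\Lambda^2\le\big(\pi^2q+2n\omega+3q\big)\,\E\|w\|^2 .
\]
By Cauchy--Schwarz,
\[
\E(\hat f-f_h)^2\ge\frac{\Pp(E)\,\rho q}{36(13q+2n\omega)}\gtrsim\rho\min\Big\{1,\frac{d}{n\omega}\Big\}.
\]
The left-hand side is the excess risk averaged over the prior. We conclude with \eqref{eq:omega}. \qed

\section{Proof of Proposition~\ref{prop:rf}}

Given the weights, Assumption~\ref{ass:kurt} holds with $\kappa=3$, and $\Rmiss=\Rlin(0)$. By Theorem~\ref{thm:upper}, it suffices to show that $\E[\Rlin(\lambda)-\Rlin(0)]\lesssim1/n$.

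Fix a pattern. If it has more than $p$ inputs, keep only $p$ of them. Almost surely this leaves the unpenalized risk unchanged, and it can only increase the penalized one. Let $\theta$ be the optimal unpenalized coefficients, so that $\sum_j\theta_jW_j$ is the projection of $\beta^\star$ on the span of the retained weights. Then $|\theta_j|\le1/\tau_j$, where $\tau_j$ is the distance from $W_j$ to the span of the other retained weights. The two risks therefore differ by at most
\[
\min(1,\lambda\|\theta\|^2)\le\sum_j\min(1,\lambda/\tau_j^2).
\]
There are at most $p-1$ other weights, so $\tau_j\ge|W_j^\top\nu|$ for some unit vector $\nu$ independent of $W_j$. Hence $\Pp(\tau_j\le t)\lesssim\sqrt p\,t$, and $\E\min(1,\lambda/\tau_j^2)\lesssim\sqrt{p\lambda}$. The sum has mean $\lesssim p^{3/2}\sqrt\lambda=1/n$. \qed

\section{Proofs of Section~\ref{sec:beyond}}

\begin{proof}[Proof of Theorem~\ref{thm:any}]
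We use a transductive progressive mixture, as in Audibert (2009). Index the test row by $n+1$, and let $\bar Y_i$ be $Y_i$ clipped to $[-B,B]$. For $f\in\mathcal F$, clip its values at the $n+1$ inputs to $[-B,B]$ and round them down to multiples of $B/n$. Let $\mathcal V\subset\R^{n+1}$ be the set of vectors obtained in this way.

For a fixed input and a fixed level $s$, the quantity $\det(A+\Delta_S)(f-s)$ has the sign of $f-s$. It is a polynomial of degree at most $d+1$ in the $O(d^2)$ parameters. There are $(n+1)(2n+1)$ pairs of an input and a level, so Lemma~\ref{lem:warren} gives $\log|\mathcal V|\lesssim d^2\log(edn)$.

For $t=0,\dots,n$, let $\pi_t$ be the probability on $\mathcal V$ with
\[
\pi_t(z)\propto\exp\Big(-\sum_{i\le t}\frac{(\bar Y_i-z_i)^2}{8B^2}\Big).
\]
We predict $\tilde f=\frac1{n+1}\sum_{t=0}^n\sum_z\pi_t(z)z_{n+1}$. Swapping rows $t+1$ and $n+1$ preserves the law of the sample and permutes the coordinates of $\mathcal V$ accordingly. With Jensen's inequality, this gives
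\[
(n+1)\,\E(\bar Y_{n+1}-\tilde f)^2\le\E\sum_{t=0}^n\Big(\bar Y_{t+1}-\sum_z\pi_t(z)z_{t+1}\Big)^2 .
\]
The square loss is $1/(8B^2)$-exp-concave on $[-B,B]$. By the regret bound for exponential weights (Cesa-Bianchi and Lugosi, 2006, Chapter~3), the last sum is at most $\min_z\sum_i(\bar Y_i-z_i)^2+8B^2\log|\mathcal V|$. Clipping both arguments decreases the loss, and rounding adds at most $4B^2/n$ to it. Therefore
\[
\E(\bar Y_{n+1}-\tilde f)^2\le\inf_{\mathcal F}R+\frac{4B^2}n+\frac{8B^2\,\E\log|\mathcal V|}{n+1}.
\]
Finally, $|\tilde f|\le B$ implies $(Y-\tilde f)^2\le(\bar Y-\tilde f)^2+2Y^2\ind_{|Y|>B}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:any}]
Take $a=0$, $\nu=0$ and $\gamma=\E XY$.

Let first $c=0$ and $A=\Sigma+\epsilon I$. Let all the $t_j$ tend to infinity, and then let $\epsilon\to0$. For each pattern, the coefficients converge to those of the best linear predictor of $Y$ from the observed inputs, under the law of $(X,Y)$. There are finitely many patterns and $\E\|X\|^2<\infty$, so the risks converge too. The limit is $\Rlin(0)$ under MCAR, which proves (i). For Gaussian MAR data, the limit is $\Rmiss$, because conditioning on the pattern does not change the law of $Y$ given the observed inputs.

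Under self-masking, conditioning on the pattern multiplies the density of the unobserved variables given $X_S$ by a factor proportional to $\prod_{j\notin S}\exp(-(x_j-c_j)^2/(2t_j))$. This is the same as observing that $X_j$ plus an independent Gaussian noise of variance $t_j$ equals $c_j$, for each $j\notin S$. The Bayes predictor is thus $\gamma^\top(\Sigma+\Delta_S)^{-1}\check x$, which belongs to $\mathcal F$.

In both Gaussian cases, $B^2=4\log(en)$ gives $\E[Y^2\ind_{|Y|>B}]\le\sqrt6\,e^{-B^2/4}\le1/n$. This proves (ii).
\end{proof}

\end{document}
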